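\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Haf}{Haf}
\DeclareMathOperator{\im}{Im}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\title{Bregman's bound for nonnegative matrices\\ and for hyperbolic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that if $(a_{ij})$ is a stochastic matrix, then the matrix with entries
$\Gamma(1+1/a_{ij})^{-a_{ij}}$ has permanent at most $1$. This extends the Bregman--Minc inequality to
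all nonnegative matrices, in the form conjectured by Samorodnitsky.

We also prove a sharp Bregman-type bound for every hyperbolic polynomial. In particular, if $n$ positive
semidefinite $n\times n$ matrices of norm at most $1/r$ add up to the identity, their mixed discriminant
is at most $\left(\Gamma(r+1)/r^r\right)^{n/r}$. This is the upper counterpart of Gurvits's hyperbolic
van der Waerden and Schrijver--Valiant bounds.
\end{abstract}

\section{Introduction}

For an $n\times n$ matrix $B=(b_{ij})$ with nonnegative entries, let
\[
\Per(B)=\sum_{\sigma\in S_n}\prod_{i=1}^n b_{i\sigma(i)}
\]
be its permanent. This is the total weight of the perfect matchings in a bipartite graph. It is hard to
compute exactly \cite{Valiant}, and three ways of estimating it form the background of this paper.

{\bf Sampling}: Markov chains approximate the permanent to any desired relative accuracy in randomized
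polynomial time \cite{JSV}. The same is now known for mixed discriminants \cite{ChenLiu}.

{\bf Deterministic approximation}: Matrix scaling achieves a factor of $e^n$ \cite{LSW}. Gurvits and
Samorodnitsky \cite{GS} lowered it to $2^n$, and Anari and Rezaei \cite{AR} to $2^{n/2}$. It has since been
reduced further \cite{Anari,NP}, down to $(1+\varepsilon)^n$ \cite{DJ} and $e^{o(n)}$ \cite{KLM}.

{\bf Explicit inequalities}: In combinatorial applications the matrix is usually known only through a few
of its properties, and what is needed is a formula. Here the lower bounds are much better understood than the
upper bounds. The sharp lower bounds apply to arbitrary weights, and they extend from the permanent to all
hyperbolic polynomials \cite{Gurvits}. The basic sharp upper bound is the theorem of Bregman \cite{Bregman},
which concerns $0,1$ matrices. If such a matrix has row sums $r_1,\ldots,r_n\ge1$, then
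\begin{equation}\label{eq:bregman}
\Per(B)\le\prod_{i=1}^n\gamma(r_i),\qquad\mbox{where}\quad \gamma(r)=\Gamma(1+r)^{1/r}.
\end{equation}
Equality holds when $B$ is block diagonal with square all-ones blocks.

\subsection{Our results}

This paper belongs to the third line of work. We extend Bregman's bound to arbitrary weights, and its
regular case to arbitrary hyperbolic polynomials. The two extensions are proved by different methods.

\subsubsection*{Nonnegative matrices}

A nonnegative matrix is {\it stochastic} if each of its rows sums to $1$. Let
\[
\phi_0(x)=\frac1{\gamma(1/x)}=\Gamma\left(1+\frac1x\right)^{-x}\quad (0<x\le1),\qquad \phi_0(0)=0.
\]
The following statement was conjectured by Samorodnitsky \cite{Sam}. It is posed again, as the natural
extension of (\ref{eq:bregman}), in \cite[Section 2.2]{GS}.

\begin{theorem}\label{thm:main}
For every stochastic $n\times n$ matrix $A=(a_{ij})$,
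\[
\Per\big(\phi_0(a_{ij})\big)\le1.
\]
\end{theorem}

Since $\gamma(r)$ is the $L_r$ norm of a standard exponential random variable, $\phi_0$ is an increasing
bijection of $[0,1]$. Let $\psi_0$ be its inverse. For a nonzero nonnegative vector $b$, let $\|b\|_{\psi_0}$
be the number $s$ for which $\sum_j\psi_0(b_j/s)=1$, and put $\|0\|_{\psi_0}=0$. This is an Orlicz norm,
because $\phi_0$ is concave \cite{Soules}. Rescaling the rows, we may restate the theorem as follows: every
nonnegative matrix $B$ with rows $b_1,\ldots,b_n$ satisfies
\begin{equation}\label{eq:orlicz}
\Per(B)\le\prod_{i=1}^n\|b_i\|_{\psi_0}.
\end{equation}
A $0,1$ vector with $r$ ones has norm $\gamma(r)$, so (\ref{eq:orlicz}) contains (\ref{eq:bregman}).

We deduce Theorem~\ref{thm:main} from a bound on the entropy $H$ of a random permutation in terms of its
marginals. All logarithms are natural.

\begin{theorem}\label{thm:entropy}
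Let $\sigma$ be a random element of $S_n$, with any distribution, and let $p_{ij}=\Pr\{\sigma(i)=j\}$. If
$A$ is stochastic and $a_{ij}>0$ whenever $p_{ij}>0$, then
\[
H(\sigma)\le\sum_{p_{ij}>0}p_{ij}\log\gamma\left(\frac1{a_{ij}}\right).
\]
In particular,
\begin{equation}\label{eq:entropy}
H(\sigma)\le\sum_{p_{ij}>0}p_{ij}^2\,\log\Gamma\left(1+\frac1{p_{ij}}\right).
\end{equation}
\end{theorem}

Inequality (\ref{eq:entropy}) is an equality for the uniform distribution on any subgroup
$S_{r_1}\times\cdots\times S_{r_k}$ with $r_1+\cdots+r_k=n$.

We give two applications. The first is a weighted form of the Kahn--Lov\'asz bound for perfect matchings in
general graphs. The second bounds the error of the scaling algorithm of \cite{LSW} on each individual input.

\begin{corollary}\label{cor:applications}
\leavevmode
\begin{enumerate}
\item A symmetric nonnegative matrix $B$ of even order has hafnian
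$\Haf(B)\le\prod_i\|b_i\|_{\psi_0}^{1/2}$.
\item A doubly stochastic matrix $A$ satisfies
\[
e^{-n}\le\Per(A)\le e^{-n}\cdot\exp\Big\{5\sum_{i,j}a_{ij}^2\log\frac e{a_{ij}}\Big\}.
\]
\end{enumerate}
\end{corollary}

\subsubsection*{Hyperbolic polynomials}

Let $p$ be a real homogeneous polynomial of degree $n$ on $\R^N$, and let $\mathbf e$ be a vector with
$p(\mathbf e)=1$. The polynomial is {\it hyperbolic} with respect to $\mathbf e$ if for every $a\in\R^N$
\[
p(\mathbf e+ta)=\prod_{k=1}^n\big(1+t\lambda_k(a)\big)
\]
with real numbers $\lambda_k(a)$, called the {\it eigenvalues} of $a$. We write $a\preceq b$ if all the
eigenvalues of $b-a$ are nonnegative. Denoting by $\partial_a$ the derivative in direction $a$, we define the
{\it mixed form} of $p$ by
\[
M_p(a_1,\ldots,a_n)=\partial_{a_1}\cdots\partial_{a_n}p.
\]
For $p=x_1\cdots x_n$ and $\mathbf e=(1,\ldots,1)$, this is the permanent of the matrix with rows $a_i$. For
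the determinant on Hermitian matrices and $\mathbf e=I$, it is the mixed discriminant, and $\preceq$ is the
positive semidefinite order.

\begin{theorem}\label{thm:hyperbolic}
Let $p$ be hyperbolic of degree $n$ with respect to $\mathbf e$, with $p(\mathbf e)=1$, and let $r\ge1$ be
real. Assume that
\[
0\preceq a_i\preceq\frac{\mathbf e}r\quad(1\le i\le n),\qquad a_1+\cdots+a_n\preceq\mathbf e.
\]
Then
\[
M_p(a_1,\ldots,a_n)\le\left(\frac{\Gamma(r+1)}{r^r}\right)^{n/r}.
\]
\end{theorem}

If $r$ is an integer dividing $n$, the bound is attained by the permanent of the block diagonal matrix whose
$r\times r$ blocks are filled with $1/r$. So Bregman's extremal example remains extremal when we pass from
diagonal to noncommuting matrices, and even to arbitrary hyperbolic polynomials.

Recall that a homogeneous polynomial with nonnegative coefficients is {\it H-stable} if it does not vanish
when all its variables have positive real parts. Such a polynomial is hyperbolic with respect to
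$(1,\ldots,1)$. Together with the lower bound of \cite{Gurvits}, we obtain a two-sided estimate.

\begin{corollary}\label{cor:stable}
Let $p(x_1,\ldots,x_n)$ be H-stable of degree $n$. Assume that $p$ and all its first partial derivatives equal
$1$ at $\mathbf e=(1,\ldots,1)$, and that all the eigenvalues of the coordinate vectors are at most $1/r$,
where $r\ge1$. Then
\[
\frac{n!}{n^n}\le\frac{\partial^np}{\partial x_1\cdots\partial x_n}
\le\left(\frac{\Gamma(r+1)}{r^r}\right)^{n/r}\le e^{-n}\cdot\left(e\sqrt r\right)^{n/r}.
\]
In particular, these bounds hold for the mixed discriminant of $n$ positive semidefinite $n\times n$ matrices
of trace $1$ and norm at most $1/r$ whose sum is $I$.
\end{corollary}

\begin{remark}
Here are the ideas behind the two proofs.
\begin{itemize}
\item A known argument, which exposes the rows in a random order, bounds $H(\sigma)$ by a sum of one term per
row. We write each term as a double integral, in which the entries of the row interact only through a
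product. The arithmetic-geometric mean inequality with weights $a_{i1},\ldots,a_{in}$ splits this product, and
each piece integrates exactly to a multiple of $\log\Gamma(1+1/a_{ij})$.
\item A general hyperbolic polynomial provides no permutation to expose. We work instead with the analog of
the monomer-dimer partition function. Its monomer probabilities satisfy a differential inequality, which
becomes Laguerre's equation in the extremal case. A maximum principle then compares the two.
\end{itemize}
\end{remark}

{\bf Discussion}. Our results are sharp inequalities. They do not improve the worst-case factors of
\cite{DJ,KLM}, and the existence of a deterministic approximation scheme for the permanent remains open.
Also, Theorem~\ref{thm:hyperbolic} uses the same $r$ for all the vectors, so it generalizes only the regular
case of (\ref{eq:bregman}). We expect, but have not proved, that (\ref{eq:orlicz}) generalizes in full.

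\begin{conjecture}
If $p$ is hyperbolic of degree $n$ with $p(\mathbf e)=1$, and $a_1,\ldots,a_n\succeq0$, then
\[
M_p(a_1,\ldots,a_n)\le\prod_{i=1}^n\big\|(\lambda_1(a_i),\ldots,\lambda_n(a_i))\big\|_{\psi_0}.
\]
\end{conjecture}

{\bf Organization}: Section~\ref{sec:bounds} compares our bounds with earlier ones. The bounds for the
permanent are proved in Section~\ref{sec:permanent}. In Section~\ref{sec:hyperbolic} we derive
Theorem~\ref{thm:hyperbolic} from two lemmas, which are proved in Section~\ref{sec:full}.

\section{Bounds for the permanent and for mixed forms}\label{sec:bounds}

\subsection{Lower bounds}

Egorychev \cite{Eg} and Falikman \cite{Fal} showed that doubly stochastic matrices have permanent at least
$n!/n^n$. Schrijver \cite{Schrijver} proved the bound $((r-1)/r)^{(r-1)n}$ for normalized adjacency matrices
of $r$-regular bipartite graphs. A weighted version, $\Per(A)\ge\prod_{i,j}(1-a_{ij})^{1-a_{ij}}$, is derived
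from Schrijver's work in \cite{GS}.

Gurvits \cite{Gurvits} proved that the first two bounds depend only on stability. We need the following case of
his theorem. If $p(x_1,\ldots,x_n)$ is H-stable of degree $n$, and $p$ and its first partial derivatives equal
$1$ at $(1,\ldots,1)$, then
\begin{equation}\label{eq:gurvits}
\frac{\partial^np}{\partial x_1\cdots\partial x_n}\ge\frac{n!}{n^n}.
\end{equation}
If, in addition, each variable has degree at most $r$, then Schrijver's bound holds for $p$ as well.

\subsection{Upper bounds}

{\bf Nonnegative matrices}. Soules \cite{Soules} gave weighted bounds which reduce to (\ref{eq:bregman}) on
$0,1$ matrices. For a row $b$ with entries $b_1\ge\cdots\ge b_n\ge b_{n+1}=0$ and sum $s>0$, they use the
factors
\begin{equation}\label{eq:soules}
b_1\cdot\gamma(s/b_1)\qquad\mbox{and}\qquad\sum_{j=1}^n(b_j-b_{j+1})\,\gamma(j).
\end{equation}
Bounds by $l_p$ norms of the rows were studied in \cite{CLL,Sam}. The best exponent, which depends on $n$, was
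established by Bristiel and Caputo \cite{BC}. Gurvits and Samorodnitsky \cite{GS} proved bounds of the form
(\ref{eq:orlicz}) for a family of Orlicz norms, but not for $\|\cdot\|_{\psi_0}$.

The random order argument is due to Radhakrishnan \cite{Rad}. Weighted versions of it were used by Cuckler
and Kahn \cite{CK} and by Anari and Rezaei \cite{AR}. Our Lemma~\ref{lem:order} is this argument, essentially
in the form given in \cite{AR}.

{\bf Hyperbolic polynomials}. The closest earlier result we know is due to Barvinok \cite{Barvinok}. It concerns
$n$ positive definite matrices of trace $1$ and sum $I$, all of whose eigenvalues are within a constant factor
of $1/n$, and shows their mixed discriminant to be $n^{O(1)}e^{-n}$.

For regular graphs, Davies, Jenssen, Perkins and Roberts \cite{DJPR} proved that $K_{r,r}$ maximizes the
normalized monomer-dimer partition function. Like them, we work with the logarithmic derivative of this
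function. Their proof conditions on the matching outside a neighborhood, which has no meaning in our setting.

Up to signs, our partition function is the mixed characteristic polynomial of Marcus, Spielman and Srivastava
\cite{MSS}, extended to hyperbolic polynomials by Br\"and\'en \cite{Branden}. Lemma~\ref{lem:monotone} below is
the familiar monotonicity of barrier functions from these papers.

{\bf Our results:} The norm $\|b\|_{\psi_0}$ is at most each of the quantities in (\ref{eq:soules}). For the
first, concavity gives $\phi_0(b_j/s)\ge(b_j/b_1)\,\phi_0(b_1/s)$. For the second, decompose $b$ into multiples
of $0,1$ vectors and use the triangle inequality. Hence (\ref{eq:orlicz}) implies both bounds.

Corollary~\ref{cor:stable} with $r=n/\alpha$ bounds the mixed discriminant by
$e^{-n}(e^2n/\alpha)^{\alpha/2}$ when the eigenvalues are at most $\alpha/n$. No lower bound on the
eigenvalues is needed, and for integer $\alpha$ the power of $n$ is optimal.

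The new steps in the proofs are Proposition~\ref{pro:row}, Lemma~\ref{lem:differential}, and the comparison
argument of Section~\ref{sec:hyperbolic}.

\section{Proofs of the bounds for the permanent}\label{sec:permanent}

{\bf Notation}. Let $p=(p_1,\ldots,p_d)$ be a vector with positive entries, and let $U_1,\ldots,U_d$ be
independent and uniform in $[0,1]$. Set
\[
S_j=\sum_{k:~U_k\le U_j}p_k,\qquad h(p)=\sum_{j=1}^dp_j\,\E\log\frac{S_j}{p_j}.
\]
For a nonnegative vector, $h$ is defined by deleting the zero entries. These do not affect the sums $S_j$.

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:entropy}}

\begin{lemma}\label{lem:order}
Let $\sigma$ be a random permutation with marginals $p_{ij}$, and let $p_i=(p_{i1},\ldots,p_{in})$. Then
$H(\sigma)\le\sum_{i=1}^nh(p_i)$.
\end{lemma}

\begin{proof}
Let $T_1,\ldots,T_n$ be uniform in $[0,1]$, independent of each other and of $\sigma$. Fix their values, which
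we may assume to be distinct, and expose the numbers $\sigma(i)$ in decreasing order of $T_i$. When row $i$ is
reached, the set of unused columns is
\[
C_i=\{\sigma(l):~T_l\le T_i\}.
\]
This set is determined by the values exposed so far, and it contains $\sigma(i)$.

A random variable $X$ satisfies $H(X)\le\E\log(1/q(X))$ for any probability distribution $q$. Apply this to
$\sigma(i)$, conditioned on the exposed values, taking $q(j)$ proportional to $p_{ij}$ on $C_i$. By the chain
rule,
\[
H(\sigma)\le\sum_{i=1}^n\E_\sigma\log\frac{\sum_{k\in C_i}p_{ik}}{p_{i\sigma(i)}}.
\]
Now average over $T$. For each fixed $\sigma$, the variables $U_k=T_{\sigma^{-1}(k)}$ are independent and
uniform, and $C_i=\{k:~U_k\le U_{\sigma(i)}\}$. Therefore the $i$th summand averages to $h(p_i)$.
\end{proof}

The main step is the following inequality for a single row.

\begin{proposition}\label{pro:row}
Let $p_1,\ldots,p_d$ and $a_1,\ldots,a_d$ be positive, with $\sum_ja_j\le1$. Then
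\[
h(p)\le\sum_{j=1}^dp_j\,a_j\log\Gamma\left(1+\frac1{a_j}\right).
\]
\end{proposition}

We express the two sides as integrals against the same measure.

\begin{lemma}\label{lem:integrals}
Write $c(s)=1-e^{-s}$. For every positive vector $p$ and every real $r\ge1$,
\begin{align}
h(p)&=\int_0^\infty\!\!\int_0^1\Big[\prod_{j=1}^d\big(1-u\,c(sp_j)\big)-1+\sum_{j=1}^du\,c(sp_j)\Big]
\frac{du}u\,\frac{ds}{s^2},\label{eq:int-h}\\
\log\Gamma(1+r)&=\int_0^\infty\!\!\int_0^1\Big[\big(1-u\,c(s)\big)^r-1+r\,u\,c(s)\Big]
\frac{du}u\,\frac{ds}{s^2}.\label{eq:int-gamma}
\end{align}
\end{lemma}

\begin{proof}
If $J$ is continuously differentiable on $[0,\infty)$, with $J(0)=0$ and $J'\ge0$, then by Tonelli's theorem
\begin{equation}\label{eq:parts}
\int_0^\infty J(s)\,\frac{ds}{s^2}=\int_0^\infty J'(s)\,\frac{ds}s.
\end{equation}
In both formulas we take $J(s)$ to be the inner integral. The brackets vanish at $u=0$ and at $s=0$. So $J$ is
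well defined and $J(0)=0$. Differentiation in $s$ cancels the factor $1/u$ and leaves a bounded integrand.

For (\ref{eq:int-h}), we get
\[
J'(s)=\sum_jp_je^{-sp_j}\Big(1-\int_0^1\prod_{k\ne j}\big(1-u\,c(sp_k)\big)\,du\Big).
\]
Given $U_j=u$, each $p_k$ with $k\ne j$ enters $S_j$ independently with probability $u$. Hence
\[
\E\,e^{-sS_j}=e^{-sp_j}\int_0^1\prod_{k\ne j}\big(1-u+ue^{-sp_k}\big)\,du,
\]
and so $J'(s)=\sum_jp_j\,\E\left(e^{-sp_j}-e^{-sS_j}\right)\ge0$. Now (\ref{eq:int-h}) follows from
(\ref{eq:parts}) and Frullani's integral $\int_0^\infty(e^{-sx}-e^{-sy})\,ds/s=\log(y/x)$.

For (\ref{eq:int-gamma}), we get
\[
J'(s)=e^{-s}\int_0^1\Big(r-r\big(1-u\,c(s)\big)^{r-1}\Big)du
=e^{-s}\left(r-\frac{1-e^{-rs}}{1-e^{-s}}\right),
\]
which is nonnegative since $r\ge1$. By (\ref{eq:parts}), the claim is Malmst\'en's formula
\cite[\S12.31]{WW},
\[
\log\Gamma(1+r)=\int_0^\infty\left(r-\frac{1-e^{-rs}}{1-e^{-s}}\right)\frac{e^{-s}}s\,ds.
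\]
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:row}]
Fix $u$ and $s$, and put $y_j=u\,c(sp_j)\in[0,1]$ and $r_j=1/a_j\ge1$. Apply the arithmetic-geometric mean
inequality to the numbers $(1-y_j)^{r_j}$ with weights $a_j$, giving the remaining weight to the number $1$:
\[
\prod_j(1-y_j)\le\sum_ja_j(1-y_j)^{r_j}+1-\sum_ja_j.
\]
Since $a_jr_j=1$, this is the same as
\[
\prod_j(1-y_j)-1+\sum_jy_j\le\sum_ja_j\Big[(1-y_j)^{r_j}-1+r_jy_j\Big].
\]
Integrate against $\frac{du}u\frac{ds}{s^2}$. By (\ref{eq:int-h}), the left side gives $h(p)$. In the $j$th
term on the right, substitute $s'=sp_j$. This produces a factor $p_j$, and by (\ref{eq:int-gamma}) the term
integrates to $a_jp_j\log\Gamma(1+r_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Apply Proposition~\ref{pro:row} to each row $p_i$, restricted to its support, with the weights $a_{ij}$. Since
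$a\log\Gamma(1+1/a)=\log\gamma(1/a)$, Lemma~\ref{lem:order} gives the first claim. The choice $a_{ij}=p_{ij}$
gives (\ref{eq:entropy}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $b_{ij}=\phi_0(a_{ij})$. We may assume $\Per(B)>0$. Choose $\sigma$ with probability
$\prod_ib_{i\sigma(i)}/\Per(B)$, and let $p_{ij}$ be its marginals. If $p_{ij}>0$, then $a_{ij}>0$. By the
definition of entropy,
\[
\log\Per(B)=H(\sigma)+\sum_{p_{ij}>0}p_{ij}\log b_{ij}
=H(\sigma)-\sum_{p_{ij}>0}p_{ij}\log\gamma\left(\frac1{a_{ij}}\right).
\]
By Theorem~\ref{thm:entropy}, this is at most $0$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:applications}}

For the first claim we use the standard inequality $\Haf(B)^2\le\Per(B)$ (see \cite{AF}). The union of an
ordered pair of perfect matchings consists of doubled edges and even cycles. Orient each cycle so that its
smallest vertex leaves along the first matching. This is a weight-preserving injection into $S_n$. Now apply
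(\ref{eq:orlicz}).

The lower bound in the second claim follows from \cite{Eg,Fal}. For the upper bound, recall that the error
term in Stirling's formula is decreasing, so that
\begin{equation}\label{eq:stirling}
\Gamma(1+r)\le e\sqrt r\,(r/e)^r\qquad(r\ge1).
\end{equation}
Thus $\phi_0(x)\ge ex\cdot e^{-\eta(x)}$, where $\eta(x)=x\left(1+\frac12\log\frac1x\right)$ and $\eta(0)=0$.
On $(0,1]$ the function $\eta$ increases to $\eta(1)=1$, while $\eta(x)/x$ decreases.

Let $a$ be a row of $A$. Put
\[
\theta_j=\min\{1,e\,\eta(a_j)\},\qquad\Sigma=\sum_ja_je^{\theta_j}\ge1,\qquad
\tilde a_j=a_je^{\theta_j}/\Sigma.
\]
The vector $\tilde a$ is stochastic and $\tilde a_j\le ea_j$. Hence $\eta(\tilde a_j)\le\theta_j$, and
$\phi_0(\tilde a_j)\ge ea_j/\Sigma$. This means that $\|a\|_{\psi_0}\le\Sigma/e$. Finally, since
$e^\theta\le1+(e-1)\theta$ on $[0,1]$,
\[
\Sigma\le1+(e-1)e\sum_ja_j\eta(a_j)\le\exp\Big\{5\sum_ja_j^2\log\frac e{a_j}\Big\}.
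\]
Multiply over the rows and use (\ref{eq:orlicz}). \qed

\section{Proofs of the bounds for hyperbolic polynomials}\label{sec:hyperbolic}

We use the following results of G\aa rding \cite{Garding}. Let $C$ be the set of vectors all of whose
eigenvalues are positive.
\begin{enumerate}
\item[(G1)] $C$ is an open convex cone, and its closure is $\{a:~a\succeq0\}$.
\item[(G2)] For $v\in C$ and $w\in\R^N$, the polynomial $t\mapsto p(w+tv)$ has only real roots. In particular,
$p$ has no zeros in the tube $\R^N+iC$.
\item[(G3)] If $v_1,\ldots,v_k\succeq0$, then $(\partial_{v_1}\cdots\partial_{v_k}p)(\mathbf e)\ge0$.
\end{enumerate}

Let $a_1,\ldots,a_n$ be as in Theorem~\ref{thm:hyperbolic}, and put $b_i=ra_i$. Then
\begin{equation}\label{eq:normalized}
0\preceq b_i\preceq\mathbf e,\qquad b_1+\cdots+b_n\preceq r\mathbf e,
\end{equation}
and we have to show that $M=M_p(b_1,\ldots,b_n)$ is at most $\Gamma(1+r)^{n/r}$. Define
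\[
Q=\prod_{j=1}^n\big(1+\partial_{b_j}\big)p,\qquad Q_i=\prod_{j\ne i}\big(1+\partial_{b_j}\big)p,\qquad
Z(x)=Q(x\mathbf e),\qquad Z_i(x)=Q_i(x\mathbf e).
\]
For $J\subseteq\{1,\ldots,n\}$, let $c_J$ be the value of $\big(\prod_{j\in J}\partial_{b_j}\big)p$ at
$\mathbf e$. By (G3) we have $c_J\ge0$, and $c_\emptyset=1$. By homogeneity,
\[
Z(x)=\sum_Jc_J\,x^{n-|J|},\qquad Z_i(x)=\sum_{J\not\ni i}c_J\,x^{n-|J|}.
\]
So these are monic polynomials of degree $n$ with nonnegative coefficients. Moreover $Z(0)=M$ and
$xZ'=\sum_iZ_i$. For $x>0$ set $m_i=Z_i/Z$. Then
\begin{equation}\label{eq:euler}
\frac{Z'}Z=\frac1x\sum_{i=1}^nm_i.
\end{equation}
In the case of the permanent, $Z$ is the monomer-dimer partition function, and $m_i$ is the probability that
row $i$ is unmatched.

The first lemma is a differential inequality for these functions.

\begin{lemma}\label{lem:differential}
For all $x>0$,
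\[
\sum_{i=1}^n\frac{m_i'}{m_i}\ge\sum_{i=1}^n\left(\frac1{m_i}-1-\frac{r\,m_i}x\right).
\]
\end{lemma}

The second lemma solves the corresponding equation. For integer $r$, the function $W$ in it is the partition
function of $K_{r,r}$.

\begin{lemma}\label{lem:laguerre}
Let
\[
W(x)=e^{-x}\sum_{k=0}^\infty\frac{\Gamma(1+r+k)}{(k!)^2}\,x^k,\qquad m(x)=\frac{xW'(x)}{rW(x)}.
\]
Then $W(0)=\Gamma(1+r)$, and
\begin{enumerate}
\item $0<m(x)\le x$ for $x>0$;
\item $\displaystyle\frac{m'}m=\frac1m-1-\frac{r\,m}x$ for $x>0$;
\item $W(x)/x^r\to1$ and $m(x)\to1$ as $x\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hyperbolic}]
Define smooth functions on $(0,\infty)$ by
\[
f=n\log W-r\log Z,\qquad d=\sum_{i=1}^n\log\frac{m_i}m,\qquad g=f-d.
\]
Since $Z$ and $Z_i$ are monic, part 3 of Lemma~\ref{lem:laguerre} shows that all three tend to $0$ as
$x\to\infty$.

{\bf First step:} We show that $\max\{f,g\}\ge0$ everywhere.

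By (\ref{eq:euler}) and the inequality $t-1\ge\log t$,
\begin{equation}\label{eq:f}
f'=\frac rx\sum_i(m-m_i)=-\frac{rm}x\sum_i\left(\frac{m_i}m-1\right)\le-\frac{rm}x\cdot d.
\end{equation}
Subtracting $n$ times the equation for $m$ from the inequality of Lemma~\ref{lem:differential} gives
\[
d'\ge\frac1m\sum_i\left(\frac m{m_i}-1\right)+\frac rx\sum_i(m-m_i)\ge-\frac dm+f',
\]
that is,
\begin{equation}\label{eq:g}
g'\le\frac dm.
\end{equation}
At a point where $f\ge g$ we have $d\ge0$, so $f'\le0$ by (\ref{eq:f}). At a point where $g\ge f$ we have
$d\le0$, so $g'\le0$ by (\ref{eq:g}). The continuous function $\max\{f,g\}$ therefore has a nonpositive right
derivative everywhere, and is nonincreasing. It tends to $0$ at infinity, so it is nonnegative.

{\bf Second step:} We let $x$ tend to $0$.

Suppose that $M>\Gamma(1+r)^{n/r}$. Then $f(x)$ tends to $n\log\Gamma(1+r)-r\log M<0$ as $x\to0$. Choose
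$\delta>0$ and $0<x_0\le1$ such that $f\le-\delta$ on $(0,x_0]$. By the first step, $g\ge0$ on this interval.
Using (\ref{eq:g}) and $m\le x$, we get there
\[
g'\le\frac{f-g}m\le-\frac{\delta+g}m\le-\frac{\delta+g}x.
\]
So $x(\delta+g(x))$ is nonincreasing on $(0,x_0]$, and hence
\begin{equation}\label{eq:blowup}
x\big(\delta+g(x)\big)\ge x_0\delta\qquad(0<x\le x_0).
\end{equation}
On the other hand, on the same interval $m\le1$ and $m_i\ge x^n/Z(1)$. Therefore
\[
0\le g\le-d\le n\log\frac{Z(1)}{x^n},
\]
and the left side of (\ref{eq:blowup}) tends to $0$ with $x$. This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stable}]
The coordinate vectors sum to $\mathbf e$, and their eigenvalues are nonnegative because $p$ has nonnegative
coefficients. So Theorem~\ref{thm:hyperbolic} applies to them. The other two inequalities are
(\ref{eq:gurvits}) and (\ref{eq:stirling}). For matrices $A_1,\ldots,A_n$, take $p=\det(\sum_ix_iA_i)$. The
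eigenvalues of the $i$th coordinate vector are then those of $A_i$.
\end{proof}

\section{Full proofs of the claims for hyperbolic polynomials}\label{sec:full}

\subsection{Proof of Lemma~\ref{lem:differential}}

We need a known fact (see \cite{MSS,Branden}), and include its proof.

\begin{lemma}\label{lem:monotone}
Let $q$ be a real polynomial without zeros in $\R^N+iC$, and let $a,b\succeq0$.
\begin{enumerate}
\item The polynomial $(1+\partial_a)q$ has no zeros in $\R^N+iC$.
\item At every real point where $q\ne0$, we have $\partial_b\left(\partial_aq/q\right)\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R=\partial_aq/q$, and let $w$ be in the tube. By (G1), the point $w+ta$ is in the tube whenever
$\im t\ge0$. Hence all the roots $t_1,\ldots,t_k$ of $t\mapsto q(w+ta)$ have negative imaginary parts. We have
$R(w)=-\sum_j1/t_j$. So either $k=0$ and $R(w)=0$, or $\im R(w)<0$. In both cases $1+R(w)\ne0$, which is the
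first claim.

Next, let $z$ be real with $q(z)\ne0$, and let $b\in C$. For small $\varepsilon>0$,
\[
0\ge\im R(z+i\varepsilon b)=\varepsilon\,\partial_bR(z)+O(\varepsilon^2).
\]
Thus $\partial_bR(z)\le0$. This extends to all $b\succeq0$ by continuity.
\end{proof}

Fix $x>0$ and an index $i$. Both $Q_i$ and $Q=Q_i+\partial_{b_i}Q_i$ are positive near $x\mathbf e$. There we
may define
\[
L_i=\log\frac{Q_i}Q=-\log\left(1+\frac{\partial_{b_i}Q_i}{Q_i}\right).
\]
By (G2) and the first part of Lemma~\ref{lem:monotone}, $Q_i$ has no zeros in the tube. By
(\ref{eq:normalized}), $\mathbf e-b_i\succeq0$. The second part of the lemma therefore gives
$\partial_{\mathbf e-b_i}L_i\ge0$. At the point $x\mathbf e$ this reads
\[
\frac{m_i'}{m_i}=\partial_{\mathbf e}L_i\ge\partial_{b_i}L_i
=\frac{\partial_{b_i}Q_i}{Q_i}-\frac{\partial_{b_i}Q}Q
=\frac1{m_i}-1-\frac{\partial_{b_i}Q}Q.
\]
The vector $v=r\mathbf e-\sum_ib_i$ satisfies $v\succeq0$. So $\partial_vQ(x\mathbf e)\ge0$, by (G3) and
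homogeneity. Together with (\ref{eq:euler}), this shows that
\[
\sum_{i=1}^n\frac{\partial_{b_i}Q}Q\le r\cdot\frac{Z'}Z=\frac rx\sum_{i=1}^nm_i.
\]
Summing the previous inequality over $i$ completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:laguerre}}

Write $W=e^{-x}V$, where $V=\sum_kv_kx^k$ and $v_k=\Gamma(1+r+k)/(k!)^2$. Clearly $W(0)=\Gamma(1+r)$. The
coefficients satisfy
\begin{equation}\label{eq:recurrence}
(k+1)^2v_{k+1}=(k+1+r)\,v_k,
\end{equation}
so $V$ is entire.

\begin{enumerate}
\item By (\ref{eq:recurrence}),
\begin{equation}\label{eq:derivative}
W'=e^{-x}(V'-V)=e^{-x}\sum_k\frac r{k+1}\,v_kx^k.
\end{equation}
Hence $0<W'\le rW$ for $x>0$, that is, $0<m\le x$.

\item The recurrence (\ref{eq:recurrence}) says that $xV''+V'=xV'+(1+r)V$. In terms of $W$, this is Laguerre's
equation $xW''+(1+x)W'=rW$. Dividing by $xW'$ gives $W''/W'=1/m-1-1/x$. Therefore
\[
\frac{m'}m=\frac1x+\frac{W''}{W'}-\frac{W'}W=\frac1m-1-\frac{rm}x.
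\]

\item Let $K$ be a Poisson random variable with mean $x$, and let $\rho(k)=\Gamma(1+r+k)/k!$. By the
definition of $W$ and by (\ref{eq:derivative}),
\[
W(x)=\E\,\rho(K),\qquad W'(x)=r\cdot\E\,\frac{\rho(K)}{K+1}.
\]
The ratio $\rho(k)/(k+1)^r$ is bounded and tends to $1$ as $k\to\infty$. As $x\to\infty$, the variable
$(K+1)/x$ tends to $1$ in $L_q$ for every finite $q$. Hence $W(x)\sim x^r$ and $W'(x)\sim rx^{r-1}$, and so
$m(x)\to1$. \qed
\end{enumerate}

\end{document}
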